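\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\vol}{\,\mathrm{vol}}
\begin{document}
\begin{center}{\large{\bf Partially massless gravity in three dimensions:\\ an obstruction with one graviton and a nonlinear theory with two}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{center}
ABSTRACT
\end{center}
The propagating partially massless spin-2 field in three dimensions is studied beyond the linear level. It is proved that no local, generally covariant theory of this field and one Einstein metric keeps the partially massless symmetry at quartic order. This holds for any number of derivatives, for either sign of Newton's constant, with or without a triadic Chern-Simons term, and without assuming parity. One more massless spin-2 field, which has no local excitations, removes the obstruction. We give a generally covariant action in closed form, with exact partially massless symmetry and exactly one local degree of freedom near its (A)dS vacuum. It is dual to a DBI-Galileon brane, and this duality extends to mixed symmetry fields in higher dimensions. The triadic Chern-Simons term also has an exact completion, which yields a nonlinear self-dual massive gravity.
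\vskip 1cm

\section{Introduction}

A spin-2 field on (A)dS acquires a scalar gauge symmetry, and loses one polarization, when its mass is tuned to the curvature \cite{DN}. In three dimensions this partially massless field has a single mode. Galviz and Khoudeir \cite{GK} showed that it is dual to a scalar of mass squared $-3\Lambda$, found the analogous statement for mixed symmetry fields in higher dimensions, and observed that a triadic Chern-Simons term converts it into self-dual massive gravity \cite{AK}. Such dualities have since been worked out much more generally \cite{BCC,Hint}, always for free fields. Whether they can be realized with Galileon or DBI interactions was posed as a question in ref.~\cite{Hint}.

The results on interactions in three dimensions are partial. A cubic gravitational vertex exists \cite{Zin}, but the symmetry is lost at the nonlinear level in two particular models, new massive gravity \cite{NMG} and zwei-dreibein gravity \cite{AD}. The complete Chern-Simons theories of ref.~\cite{GMS} describe a different, non-propagating kind of partially massless field. In general dimension there are strong restrictions from the algebra of global symmetries \cite{JLT}, and a classification of the parity-even cubic vertices with at most two derivatives \cite{BGPT}. In four dimensions, wrong-sign kinetic terms evade the no-go theorems, as in conformal gravity and in ref.~\cite{BDGT}.

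In this paper we show that the propagating field cannot be coupled to Einstein gravity alone, and that one further massless graviton suffices. The first statement extends the negative results of refs.~\cite{NMG,AD} from particular models to arbitrary local interactions. Its proof evaluates the quartic Noether identity on three intersecting walls, where the identity reduces to a determinant. The second statement gives nonlinear versions of the scalar duality, of its higher-dimensional extension and of the self-dual model of ref.~\cite{GK}. Several ingredients of the construction are known: the Freedman-Townsend dualization \cite{FT}, its Chern-Simons deformation for vector fields \cite{KLRN}, a second graviton acting as a Lagrange multiplier \cite{CW}, and the brane description of Galileons \cite{brane}, including its Gauss-Codazzi form \cite{Brauner}. What we add is that, applied to the isometry algebra of the space in which the brane moves, they produce an interacting theory of the partially massless graviton. All considerations are classical and local in spacetime.

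\section{Free Partially Massless Theory in Three Dimensions}

We use Lorentz vector valued forms, omit wedge products, and take the signature $(-++)$. We write $u\cdot v=u_av^a$, $(u\times v)^a=\epsilon^{abc}u_bv_c$, $Dv=dv+\omega\times v$ and $R=d\omega+\frac12\omega\times\omega$, so that $D^2v=R\times v$. For one-forms, $u\times v$ is symmetric and $u\cdot v\times w$ is totally symmetric. For a one-form $u$ and any form $v$,
\begin{equation}\label{id}
\tfrac12(u\times u)\times v=u\times(u\times v)=u\,(u\cdot v),\qquad (u\times u)\times u=0 .
\end{equation}
The dreibein $e$ is invertible and identifies a one-form $f^a$ with a tensor $f_{mn}$, which is symmetric when $e\cdot f=0$. The map $f\mapsto e\times f$ is invertible, and a two-form $\zeta$ with $e^a\zeta=0$ vanishes. Moreover,
\begin{equation}\label{traces}
e\cdot e\times f=-2\,\tr f\vol,\qquad e\cdot f\times f=[f_{mn}f^{nm}-(\tr f)^2]\vol,\qquad f\cdot f\times f=-6\det f\vol .
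\end{equation}
The (A)dS background has $De=0$ and $\EE\equiv R-\frac{\Lambda}{2}e\times e=0$, with $\Lambda\neq0$.

The action of ref.~\cite{GK}, including the triadic Chern-Simons term, is
\begin{equation}\label{free}
I_0=\int\Big[f\cdot Dh-\frac12\,e\cdot f\times f-\frac{\mu}{2}\,h\cdot Dh\Big],
\end{equation}
and its field equations are
\begin{equation}\label{eom}
Dh=e\times f,\qquad Dc=0,\qquad c\equiv f-\mu h .
\end{equation}
The partially massless transformation is $\delta f=0$, $\delta h=\PM\lambda\equiv D\nabla\lambda+\Lambda e\lambda$, that is, $\delta h_{mn}=\nabla_m\nabla_n\lambda+\Lambda g_{mn}\lambda$. On any torsion-free geometry, (\ref{id}) gives $D\PM\lambda=\EE\times\nabla\lambda$. Therefore
\begin{equation}\label{var}
\delta I_0=-\int\EE\cdot(c\times\nabla\lambda),
\end{equation}
which vanishes on (A)dS.

As in the frame-like formalism \cite{SV}, we combine a vector $v$ and a scalar $s$ and define on the background
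\begin{equation}
\bD(v,s)=(Dv+\Lambda e\,s,\ ds-e\cdot v).
\end{equation}
This connection is flat, so the Poincar\'e lemma applies to it. It preserves the metric $v\cdot v+\Lambda s^2$, and hence the four-dimensional determinant. For a function $\varphi$ we put $\hat\varphi=(\nabla\varphi,\varphi)$, so that $\bD\hat\varphi=(\PM\varphi,0)$. The solutions of $\PM N=0$, which we call Killing scalars, correspond to parallel sections and form a four-dimensional space.

Let $\mu=0$. Applying $D$ to (\ref{eom}) gives $e\cdot f=e\cdot h=0$, and then $d(e\cdot h)=0$ gives $\tr f=0$. Since $\bD(f,0)=0$, we recover the dual scalar of ref.~\cite{GK}:
\begin{equation}\label{scalar}
f=\PM\varphi,\qquad(\Box+3\Lambda)\varphi=0 .
\end{equation}
Conversely, for such a $\varphi$ the two-form $(e\times f,0)$ is $\bD$-closed, so it equals $\bD(h,a)$. The one-form $a$ is removed by adding a term $\bD(v,0)$, and $h$ then solves (\ref{eom}). By the same lemma, $h$ is pure gauge in any contractible region where $f=0$.

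We will need solutions shaped like walls. Take a small open coordinate box, with $x^1,x^2$ spatial and $x^3$ the time, and three slabs $S_i=\{|x^i|\le\varepsilon_i\}$ whose intersection is a compact subset of the box. Given Killing scalars $q_1,q_2,q_3$, choose smooth functions with
\begin{equation}\label{wall}
\varphi_i=0\quad\text{for }x^i\le-\varepsilon_i/2,\qquad\varphi_i=q_i\quad\text{for }x^i\ge\varepsilon_i/2 .
\end{equation}
Each $\PM\varphi_i$ is a pure gauge solution supported in $S_i$.

For $\mu=0$ and $i=1,2$ there are also physical walls. Evolve the Cauchy data of a smooth step from $0$ to $q_i$ with the Klein-Gordon equation (\ref{scalar}). If the box is short enough in time, finite propagation speed ensures (\ref{wall}). A solution $h_i$ with $f_i=\PM\varphi_i$ is pure gauge on each side of the wall. The two sides are disjoint, so a single gauge transformation makes $h_i$ vanish outside $S_i$.

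For any parallel trilinear form $C$, and with the orientation $dx^1dx^2dx^3$,
\begin{equation}\label{triple}
\int C(\bD\hat\varphi_1,\bD\hat\varphi_2,\bD\hat\varphi_3)=C(\hat q_1,\hat q_2,\hat q_3).
\end{equation}
To see this, use a parallel frame, in which $\bD=d$. Replacing one $\hat\varphi_i$ by $\theta(x^i)\hat q_i$, where $\theta$ is a smooth step inside $S_i$, changes the integrand by the differential of a compactly supported form. After the three replacements the integral factorizes.

\section{Obstruction to the Coupling with Einstein Gravity}

In three dimensions the curvature is determined by $\EE$. A generally covariant theory whose quadratic action is linearized Einstein gravity plus (\ref{free}) therefore has the form
\begin{equation}\label{general}
I=\kappa\int\Big(e\cdot R-\frac{\Lambda}{6}\,e\cdot e\times e\Big)+I_0[e,h]+\int U\vol,\qquad\kappa\neq0 .
\end{equation}
Here $\omega$ is torsion-free and $f$ is defined by $e\times f=Dh$. The scalar $U$ is a formal series, starting at cubic order, in $h$, $\EE$ and their covariant derivatives, contracted with the metric and the Levi-Civita tensor. Each order contains finitely many derivatives, with no bound on their number. At $\mu=0$ the antisymmetric part of $h$ is a decoupled auxiliary field of the free theory \cite{GK}, so theories of a symmetric $h$ are included. In particular, so are the second-order forms of the models of refs.~\cite{NMG,AD}.

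We will show that \emph{for no choice of $\kappa$, $\mu$ and $U$ is (\ref{general}) invariant under a local covariant deformation of $\delta h=\PM\lambda$, $\delta e=0$}. As usual in the Noether procedure, the deformed transformations are to close on shell, together with diffeomorphisms and Lorentz rotations, with local covariant structure functions. Only the vertices up to quartic order will be used.

Suppose that such a deformation exists. The Einstein term varies as $\kappa\int\delta e\cdot\EE$, so a covariant redefinition of the metric removes the cubic terms of $U$ that contain $\EE$. We expand around (A)dS and call $\gamma$ the perturbation of the dreibein. The only cubic vertices involving $h$ are then the minimal coupling $\Theta(\gamma;h,h)$, which comes from $I_0$, and an unknown self-coupling $W_3(h,h,h)$. Let $W_4$ be the quartic self-coupling. Let $T_\lambda h$ and $w_\lambda h$ be the parts of $\delta h$ and $\delta e$ that are linear in $h$ at $\gamma=0$. For compactly supported $\lambda$, invariance at order $\lambda h^3$ requires that
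\begin{equation}\label{quartic}
4W_4(\PM\lambda,h,h,h)+3W_3(T_\lambda h,h,h)+\Theta(w_\lambda h;h,h)=0
\end{equation}
for every solution $h$ of (\ref{eom}). The second-order terms of the transformations do not appear, because they multiply the free field equations.

We insert a linear combination of three walls and keep the part trilinear in them. The walls are
\begin{equation}\label{choice}
\begin{array}{ll}
\mu\neq0:&\quad h_i=\PM\varphi_i\ \text{ for }i=1,2,3;\\[2pt]
\mu=0:&\quad h_1,h_2\ \text{ physical walls},\quad h_3=\PM\varphi_3 .
\end{array}
\end{equation}
By locality, every integrand is supported in $S_1\cap S_2\cap S_3$. We take $\lambda=\chi N$, where $N$ is a Killing scalar and $\chi$ is a cutoff equal to one near this intersection. The first term of (\ref{quartic}) then vanishes, since $\PM N=0$.

We turn to the second term. Invariance at order $\lambda h^2$ reads
\begin{equation}\label{cubic}
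3W_3(\PM\lambda,h,h)+\int T_\lambda h\cdot\frac{\delta I_0}{\delta h}=0 .
\end{equation}
This has two consequences. First, $W_3(\PM\lambda,h',h'')=0$ for any two solutions and any compactly supported $\lambda$. Second, $T_N$ is a symmetry of $I_0$, so it maps solutions to solutions. We claim that on each wall
\begin{equation}\label{claim}
T_Nh_i=\PM(\ell_Nh_i),
\end{equation}
where $\ell_N$ is a differential operator. Given this, $W_3(T_\lambda h_i,h_j,h_k)=W_3(\PM(\chi\ell_Nh_i),h_j,h_k)=0$, and the second term of (\ref{quartic}) also vanishes.

To prove (\ref{claim}), we begin with closure at lowest order,
\begin{equation}\label{closure}
T_\lambda\PM\lambda'-T_{\lambda'}\PM\lambda=\PM\,b(\lambda,\lambda') .
\end{equation}
All derivatives of $N$ reduce to $N$ and $\nabla N$, so covariance gives
\begin{equation}
b(N,\lambda')=N\,P(\Box)\lambda'+\nabla N\cdot\nabla Q(\Box)\lambda'
\end{equation}
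with polynomials $P$ and $Q$. Let $P_0$ and $Q_0$ be their values at $\Box=-3\Lambda$. If $M$ is another Killing scalar, (\ref{closure}) says that $\PM b(N,M)=0$. The trace of this equation is
\begin{equation}
(6\Lambda^2Q_0-3\Lambda P_0)\,NM+(2P_0+\Lambda Q_0)\,\nabla N\cdot\nabla M=0 .
\end{equation}
The values and gradients of $N$ and $M$ at a point are arbitrary, so $P_0=Q_0=0$. Thus $P$ and $Q$ are divisible by $\Box+3\Lambda$. Since $(\Box+3\Lambda)\lambda'=\tr\PM\lambda'$, we can write $b(N,\lambda')=\ell_N\PM\lambda'$ with $\ell_N$ local and covariant. The operator $T'_N=T_N-\PM\ell_N$ then annihilates every pure gauge field. This proves (\ref{claim}) for the pure gauge walls.

For the physical walls, let $\mu=0$, let $h$ be a solution and put $t=T'_Nh$. Then $t$ is a solution, and in particular it is symmetric. If $f$ vanishes to high order at a point, the Poincar\'e lemma shows that $h$ is pure gauge to high order there. Hence $t$ depends only on $f$ and finitely many of its derivatives. Because $f$ is symmetric, traceless and obeys $Df=0$, these derivatives reduce to one symmetric traceless tensor of each rank $2,3,\dots$. Only three symmetric tensors of rank two can be formed from them and $N$ or $\nabla N$. Using $f=\PM\varphi$, they are
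\begin{eqnarray}
Nf_{mn}&=&\nabla_{(m}\big(N\nabla_{n)}\varphi-\varphi\nabla_{n)}N\big),\nonumber\\
\nabla^pN\,\nabla_pf_{mn}&=&\nabla_{(m}\big(f_{n)p}\nabla^pN\big)+\Lambda Nf_{mn},\\
\epsilon_{pq(m}\,f_{n)}{}^q\,\nabla^pN&=&\nabla_{(m}\big(\epsilon_{n)pq}\nabla^pN\,\nabla^q\varphi\big).\nonumber
\end{eqnarray}
So $t$ is a symmetrized gradient and solves the linearized Einstein equation. Writing $Dt=e\times f'$, that equation is $Df'+\Lambda e\times t=0$, whereas (\ref{eom}) says that $Df'=0$. Therefore $t=0$, which completes the proof of (\ref{claim}).

There remains the third term of (\ref{quartic}). By (\ref{var}), on a solution $h$ the variation of order $\lambda\gamma h$ is cancelled by the change of dreibein
\begin{equation}\label{u}
u_\lambda=\kappa^{-1}\,c\times\nabla\lambda .
\end{equation}
It is also cancelled by $w_\lambda h$. The difference $w_\lambda h-u_\lambda$ is thus a compactly supported solution of the linearized Einstein equation. In three dimensions such a solution is a linearized diffeomorphism, up to a Lorentz rotation. Its parameter is a Killing vector outside a smaller box. That region is connected, so we can subtract the Killing vector and obtain a compactly supported parameter. Conservation of the stress tensor then shows that the difference does not contribute to $\Theta$.

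Where $\lambda=N$, the equations $Dc=0$ and $D\nabla N=-\Lambda eN$ give $Du_N=\kappa^{-1}\Lambda N\,c\times e$. The torsion-free condition $Du_N+\delta\omega\times e=0$ then yields $\delta\omega=-\kappa^{-1}\Lambda Nc$. Varying $e$ and $\omega$ in (\ref{free}), we find
\begin{equation}
\Theta(u_N;h,h)=-\frac1\kappa\int\Big[\frac12(c\times\nabla N)\cdot f\times f+\Lambda N\,c\cdot\Big(f\times h-\frac\mu2\,h\times h\Big)\Big].
\end{equation}
For $\mu=0$ we have $c=f$, the first term vanishes by (\ref{id}), and $f_3=0$. For $\mu\neq0$ the walls have $f=0$ and $c=-\mu h$. In both cases the trilinear part of (\ref{quartic}) becomes
\begin{equation}\label{obstruction}
0=\frac{\nu\Lambda}{\kappa}\int N\,\PM\varphi_1\cdot\PM\varphi_2\times\PM\varphi_3=\pm\frac{\nu\Lambda}{\kappa}\det(\hat q_1,\hat q_2,\hat q_3,\hat N),
\end{equation}
with $\nu=2$ for $\mu=0$ and $\nu=3\mu^2$ for $\mu\neq0$. In the last step we used (\ref{triple}) with $C=\det(\cdot,\cdot,\cdot,\hat N)$. Choosing $q_1,q_2,q_3,N$ linearly independent gives a contradiction, and the statement is proved.

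The same proof excludes any finite number of partially massless fields with $\mu=0$, whatever the signs of their kinetic terms. One takes $\lambda$ and the three walls in a single species and applies the argument for (\ref{claim}) to each component of $T_Nh_i$. Unlike in four dimensions, wrong signs are of no help. Note also that for $\mu=0$ the transformation (\ref{u}) vanishes on pure gauge fields. Two transformations then commute at lowest order, so the obstruction cannot be seen in the Jacobi identity of the global symmetries.

\section{Nonlinear Model with Partially Massless Symmetry}

The obstruction arose because the compensating variation (\ref{u}) changes the spin connection. We therefore let a second one-form $k^a$ absorb it, and consider
\begin{equation}\label{model}
I=\int\Big[f\cdot Dh-\frac12(e-k)\cdot f\times f-\frac1\sigma\,k\cdot\Big(R-\frac\Lambda2\,e\times e\Big)\Big].
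\end{equation}
Here $e$, $k$, $h$ and $f$ are all varied, $\omega$ is the torsion-free connection of $e$, and $\sigma\neq0$ is a coupling constant. This action is exactly invariant under
\begin{equation}\label{exact}
\delta h=D\nabla\lambda+\Lambda e\lambda,\qquad\delta k=-\sigma f\times\nabla\lambda,\qquad\delta e=\delta f=0 .
\end{equation}
Indeed, the variation (\ref{var}) of the first term cancels that of the last, and $\delta k\cdot f\times f=0$ by (\ref{id}). The field $f$ is auxiliary. It is fixed by $(e-k)\times f=Dh$, and its elimination leaves an action with two derivatives.

To display all the symmetries, we make $\omega$ independent and add two one-forms, a vector $p^a$ and a scalar $a$. Let $X=(X_J,X_P,X_K,X_Z)$ consist of three Lorentz vectors and a scalar, and let it act on $\mathbb{R}^5$ by
\begin{equation}\label{matrix}
X(v,s,r)=\big(X_J\times v+\Lambda X_Ps+\sigma X_Kr,\ -X_P\cdot v+\sigma X_Zr,\ -X_K\cdot v-\Lambda X_Zs\big).
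\end{equation}
These matrices form the orthogonal algebra of $v\cdot v+\Lambda s^2+\sigma r^2$, which is $so(1,4)$ or $so(2,3)$. Their commutator is
\begin{eqnarray}\label{bracket}
{}[X,Y]_J&=&X_J\times Y_J-\Lambda X_P\times Y_P-\sigma X_K\times Y_K,\nonumber\\
{}[X,Y]_P&=&X_J\times Y_P+X_P\times Y_J+\sigma(X_ZY_K-X_KY_Z),\nonumber\\
{}[X,Y]_K&=&X_J\times Y_K+X_K\times Y_J-\Lambda(X_ZY_P-X_PY_Z),\nonumber\\
{}[X,Y]_Z&=&X_K\cdot Y_P-X_P\cdot Y_K,
\end{eqnarray}
and we use the invariant form
\begin{equation}
\langle X,Y\rangle=-\frac{1}{2\sigma}\tr XY=X_K\cdot Y_K+\Lambda X_ZY_Z+\frac1\sigma(\Lambda X_P\cdot Y_P-X_J\cdot Y_J).
\end{equation}
We collect the fields into $A=(\omega,e,f,0)$ and $B=(k,p,h,a)$, and write $\DD=d+[A,\,\cdot\,]$. The curvature of $A$ is
\begin{equation}\label{F}
F=\Big(R-\frac\Lambda2\,e\times e-\frac\sigma2\,f\times f,\ \ De,\ \ Df,\ \ -e\cdot f\Big),
\end{equation}
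and the first-order action is the cubic polynomial
\begin{equation}\label{BF}
I=\int\Big[\langle B,F\rangle-\frac12\,e\cdot f\times f\Big].
\end{equation}
It is invariant under diffeomorphisms and Lorentz rotations and, by the Bianchi identity, under $\delta B=\DD\epsilon$, $\delta A=0$. Since $\delta a$ contains $-e\cdot\epsilon_K$, the field $a$ can be gauged away algebraically. The multiplier $p$ imposes $De=0$, and we return to (\ref{model}). The residual parameter $\epsilon=(0,0,\nabla\lambda,\lambda)$ gives (\ref{exact}).

The configuration $f=0$, $B=0$ with $e$ an (A)dS dreibein is a solution. Let $\gamma$ and $\varpi$ be the perturbations of $e$ and $\omega$. In the gauge $a=0$, the quadratic action is (\ref{free}) at $\mu=0$, plus
\begin{eqnarray}\label{quad}
I_g&=&\frac1\sigma\int\big[\Lambda p\cdot(D\gamma+e\times\varpi)-k\cdot(D\varpi-\Lambda e\times\gamma)\big]\nonumber\\
&=&\frac{1}{2\sigma}\big[I_E(\gamma-k,\varpi+\Lambda p)-I_E(\gamma+k,\varpi-\Lambda p)\big],
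\end{eqnarray}
where
\begin{equation}
I_E(\gamma,\varpi)=\int\Big[\gamma\cdot D\varpi+\frac12\,e\cdot\varpi\times\varpi-\frac\Lambda2\,e\cdot\gamma\times\gamma\Big]
\end{equation}
is the linearized Einstein action. The free spectrum is thus the partially massless field and two massless gravitons. The free theory has $4+2\times6=16$ gauge parameters, counting the three that remove $a$. The nonlinear theory has $3+3+10=16$, so no symmetry is lost. The relative sign in (\ref{quad}) concerns fields with no local modes. For $\Lambda>0$ it can even be removed, since the parity-odd redefinition $(\gamma,\varpi)\to(\varpi/\sqrt\Lambda,-\sqrt\Lambda\gamma)$ reverses the sign of $I_E$.

The coupling of $h$ to $k$ cannot be removed by a local field redefinition. If it could, the cubic action would vanish on any three free solutions with compact common support. Take two physical walls and $k=\PM\varphi_3\times\nabla N$. This $k$ has $\delta\omega=-\Lambda N\PM\varphi_3$, as after (\ref{u}), and satisfies the linearized Einstein equation $D\delta\omega=\Lambda e\times k$. By (\ref{triple}), the cubic action on these solutions is
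\begin{equation}
\int k\cdot f_1\times f_2=\pm\big[(\hat q_3,\hat q_1)(\hat N,\hat q_2)-(\hat q_3,\hat q_2)(\hat N,\hat q_1)\big],
\end{equation}
where the parentheses denote the parallel metric. This does not vanish in general.

We now count the degrees of freedom of the full theory. The equation for $B$ is $F=0$, which has a geometric meaning. The vector $Y=(0,1/\Lambda,0)$ satisfies $(d+A)Y=(e,0,0)$. In a parallel frame it therefore defines a hypersurface, with induced dreibein $e$, in the four-dimensional quadric $Y^2=1/\Lambda$. The vector $(0,0,1)$ is normal to it and has derivative $(\sigma f,0,0)$, so the extrinsic curvature is $\pm\sqrt{|\sigma|}f$. Conversely, the Gauss-Codazzi equations of any such hypersurface are $F=0$.

Varying $\omega$, $e$ and $f$ gives
\begin{equation}\label{DB}
\DD B=\Sigma\equiv\Big(0,\ \frac{\sigma}{2\Lambda}f\times f,\ e\times f,\ \zeta\Big),
\end{equation}
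where the two-form $\zeta$ is left free because $A$ has no $Z$ component. Since $A$ is flat, (\ref{DB}) is locally solvable exactly when $\DD\Sigma=0$, and $B$ is then unique up to $\DD\epsilon$. From (\ref{id}), (\ref{bracket}) and $De=Df=0$,
\begin{equation}
\DD\Sigma=\Big(0,\ -\sigma f\zeta,\ \Lambda e\,\zeta,\ d\zeta+\frac{\sigma}{2\Lambda}f\cdot f\times f-e\cdot e\times f\Big).
\end{equation}
Hence $\zeta=0$ and, by (\ref{traces}), a single equation remains:
\begin{equation}\label{brane}
2\Lambda\,\tr f=3\sigma\det f .
\end{equation}
Locally, the solutions of (\ref{BF}) modulo gauge transformations are thus the hypersurfaces obeying (\ref{brane}), modulo ambient isometries.

Near the vacuum the hypersurface is the graph of a function $\varphi$, which can be normalized so that $f=\PM\varphi+O(\varphi^2)$. The extrinsic curvature contains at most second derivatives of $\varphi$. So (\ref{brane}) is one second-order equation. Its linearization is (\ref{scalar}), and it is hyperbolic when $\varphi$ and its first two derivatives are small. The nonlinear theory therefore has exactly one local degree of freedom near the vacuum.

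We may also add to (\ref{BF}) the Einstein term of (\ref{general}), whose integrand is $\kappa\,(e\cdot F_J+\frac\Lambda3e\cdot e\times e+\frac\sigma2e\cdot f\times f)$. This preserves all the symmetries, and in the quadratic action it is absorbed by a shift of $k$ and $p$. In the full action the shift $k\to k+\kappa\sigma e$ removes $e\cdot F_J$, and the calculation above gives
\begin{equation}
2\Lambda\,\tr f=3\sigma(1-\kappa\sigma)\det f .
\end{equation}
These are DBI-Galileon equations \cite{brane}. At $\kappa\sigma=1$ the hypersurface is extremal, and the partially massless theory is dual to the pure DBI brane.

The construction extends to $n>3$ dimensions, with $\Lambda$ the sectional curvature. Let $s_j(f)$ be the elementary symmetric polynomials of $f$, and take
\begin{equation}
I=\int\Big[T_a\,Df^a+s_2(f)\vol+k_{ab}(R^{ab}-\Lambda e^ae^b-\sigma f^af^b)+p_a\,De^a+a\,e\cdot f\Big],
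\end{equation}
where $T$, $k$, $p$ and $a$ are $(n-2)$-forms. Up to normalization, the first two terms are the mixed symmetry action of ref.~\cite{GK}, with $T$ the Curtright field for $n=4$. The multipliers again pair with the curvature of an orthogonal connection, now on $\mathbb{R}^{n+2}$, so $\delta B=\DD\epsilon$ is an exact symmetry. The form $V=s_2\vol$ is a wedge polynomial in $e$ and $f$. Its derivatives are $D$-closed when $F=0$, which again forces $\zeta=0$. The remaining integrability condition is $\Lambda\,e\cdot\partial V/\partial f=\sigma f\cdot\partial V/\partial e$, that is,
\begin{equation}
(n-1)\Lambda\,s_1(f)=3\sigma\,s_3(f).
\end{equation}
Once more there is a single interacting scalar mode.

\section{Nonlinear Self-Dual Massive Gravity}

We return to three dimensions and complete the triadic Chern-Simons term. Following the vector models of ref.~\cite{KLRN}, we take
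\begin{equation}\label{mu}
I=\int\Big[\langle B,F\rangle-\frac\mu2\langle B,\DD B\rangle+\frac{\mu^2}{6}\langle B,[B,B]\rangle-\frac12\,e\cdot f\times f\Big].
\end{equation}
Let $I_{CS}[A]=\int\big(\frac12\langle A,dA\rangle+\frac16\langle A,[A,A]\rangle\big)$ and $A'=A-\mu B$. For $\mu\neq0$, expanding $I_{CS}[A']$ around $A$ shows that
\begin{equation}\label{split}
I=\frac1\mu I_{CS}[A]-\frac12\int e\cdot f\times f-\frac1\mu I_{CS}[A'] .
\end{equation}
The action is therefore invariant under gauge transformations of $A'$, namely $\delta A=0$, $\delta B=\DD\epsilon-\mu[B,\epsilon]$, and these close off shell. In the gauge $a=0$, the partially massless transformation is
\begin{equation}
\delta h=Dv-\mu k\times v+\Lambda(e-\mu p)\lambda,\qquad\delta k=-\sigma\,c\times v,\qquad\delta p=-\sigma\,c\,\lambda,
\end{equation}
where $c=f-\mu h$ and the vector $v$ is determined by $(e-\mu p)\cdot v=d\lambda$.

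The vacuum is the same as before. At quadratic order, the term $-\frac\mu2\langle B,\DD B\rangle$ supplies $-\frac\mu2h\cdot Dh$. Its only other effect is to replace $(\gamma,\varpi)$ by $(\gamma-\frac\mu2p,\ \varpi-\frac\mu2k)$ in (\ref{quad}). The free limit of (\ref{mu}) is thus the whole action (\ref{free}), together with two massless gravitons.

In the variables of (\ref{split}), $A'$ is flat and has no local modes. As in the free theory, the partially massless symmetry acts only on this topological part when $\mu\neq0$. The other fields obey
\begin{equation}\label{sd}
Df=\mu\,e\times f,\qquad De=\frac{\mu\sigma}{2\Lambda}f\times f,\qquad R=\frac\Lambda2\,e\times e+\frac\sigma2\,f\times f .
\end{equation}
The first is the self-dual equation of ref.~\cite{AK}, on a geometry whose torsion and curvature are sourced by $f$. We apply $D$ to each equation and use (\ref{id}) and (\ref{sd}). The third gives an identity, and the first two give
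\begin{equation}\label{integ}
(\mu^2+\Lambda)\,e\,(e\cdot f)=0,\qquad(\mu^2+\Lambda)\,f\,(e\cdot f)=0 .
\end{equation}
We assume $\mu^2+\Lambda\neq0$, as in the linear analysis \cite{GK}. Then $e\cdot f=0$ holds exactly. Its exterior derivative, $De\cdot f-e\cdot Df=0$, is again equation (\ref{brane}).

The canonical analysis follows the method for Chern-Simons-like models \cite{CSlike}. The spatial components of $\omega$, $e$ and $f$ span a phase space of dimension $18$ per point. Their time components $\omega_t$, $e_t$, $f_t$ impose nine primary constraints, whose stability conditions are (\ref{integ}). The spatial component of $e\cdot f=0$ is a secondary constraint. Its two mixed components fix the projections of $f_t$ on $e_1$ and $e_2$.

The stability condition of the secondary constraint is (\ref{brane}). This is linear in $f_t$, with a coefficient proportional to $2\Lambda\,e_1\times e_2-3\sigma f_1\times f_2$. For small $f$ it fixes the remaining component of $f_t$, and the algorithm stops with $\omega_t$ and $e_t$ arbitrary. Six of the ten constraints are thus first class and four are second class. The physical phase space has dimension
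\begin{equation}
18-2\times6-4=2,
\end{equation}
so the massive spin-2 mode is the only degree of freedom of the nonlinear theory.

The system (\ref{sd}) is of the same three-field type as topologically massive gravity \cite{DJT} and minimal massive gravity \cite{MMG}. In fact, the symmetry of (\ref{mu}) survives if $-\frac12e\cdot f\times f$ is replaced by any Lorentz invariant potential $V(e,f)$. For $\Lambda\sigma<0$ put $e_\pm=e\pm\sqrt{-\sigma/\Lambda}\,f$. Then $I_{CS}[A]$ is a combination of the Lorentz Chern-Simons term and $\int e_-\cdot De_+$. With $V=(\alpha e_++\beta e_-)\cdot e_+\times e_+$, the field $e_-$ is a multiplier that sets $\omega=\omega(e_+)+\rho\,e_+$, with $\rho$ a constant proportional to $\beta$. Substituting this value, the $A$-dependent part of (\ref{split}) becomes cosmological topologically massive gravity for $e_+$.

\section{Conclusions}

The propagating partially massless field in three dimensions cannot be coupled to Einstein gravity alone. The obstruction is the determinant (\ref{obstruction}), to which no additional local vertex contributes. With one more massless graviton the coupling exists to all orders and is given by (\ref{model}), or by (\ref{mu}) when the triadic Chern-Simons term is present. In this sense two is the smallest number of Einstein gravitons in a generally covariant partially massless theory. The single mode is the position of a DBI-Galileon brane for $\mu=0$, and a self-dual massive graviton for $\mu\neq0$.

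In (\ref{model}) the second graviton is a Lagrange multiplier. Matter coupled covariantly to $e$ preserves the partially massless symmetry, but its stress tensor sources $k$ and does not enter the Einstein equation for $e$. We have not studied boundary charges, quantization or stability far from the vacuum. The obstruction also leaves open the possibility of completions with additional propagating fields of other kinds.

\end{document}
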